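\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Adjunction conditions via vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Steenbrink's theorem on the Jacobian ring and the Hodge
filtration of a projective hypersurface with isolated singularities, by reading
differential forms as twisted vector fields. For surfaces, the singularities to which
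the theorem applies are characterized without limit mixed Hodge structures, and Wahl's
inequality for the Tjurina number is obtained along the way.
\end{abstract}

\section*{Introduction}
Let $\calS=\C[X_0,\ldots,X_{n+1}]$ with $n\geq 2$, and let $F\in\calS_d$ define a
hypersurface $X\subset P=\PP^{n+1}(\C)$ whose singular set $\Sigma$ is finite. We write
\begin{eqnarray*}
k &=& d-n-2,\qquad e\ =\ 2d-n-2,\\
\calR &=& \calS/(\partial_0F,\ldots,\partial_{n+1}F),\\
c_d &=& \dim\calS_e-(n+2)\dim\calS_{k+1}\ =\ \tbinom{2d-1}{n+1}-(n+2)\tbinom{d}{n+1},\\
H^m_0(X) &=& \mathrm{coker}\left(H^m(P,\C)\to H^m(X,\C)\right).
\end{eqnarray*}
For $x\in\Sigma$ let $T_x$ be the Tjurina algebra and $\tau(X,x)$ its dimension, and put
$T=\bigoplus_x T_x$. Dehomogenizing at each singular point gives a map $\calR_e\to T$.

For smooth $X$, Griffiths \cite{Gr} identified $\calR_e$ with $H^{n-1,1}_0(X)$.
Steenbrink \cite{S} singled out a class of singularities, which we call
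\emph{admissible}. He proved that if $X$ has no others, then $\dim\calR_e=c_d$ and there
is an exact sequence
\begin{equation}\label{main}
0\to \Gr_F^{n-1}H^n_0(X)\to\calR_e\to T\to \Gr_F^{n-1}H^{n+1}_0(X)\to 0,
\end{equation}
which matches the specialization sequence of a smoothing. He also characterized
admissibility numerically, in a form which shows that rational double points and cusps of
surfaces have this property. These results are Theorems \ref{local}, \ref{surface} and
\ref{global} below.

The original proof is the only one known to us; Hulek and Kloosterman
\cite[Sect.~6]{HK} quote it for surfaces with rational double points. It reaches
(\ref{main}) through logarithmic forms on $P$, their residues, Bott's vanishing theorem
and an induction on $n$ with Gysin maps. Its criterion for surfaces rests on the Hodge
numbers of the Milnor fibre and on a theorem of Wahl \cite{W}.

We simplify both parts. First, we stay on $X$ and regard an $(n-1)$-form as a twisted
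vector field. Then only the cohomology of the line bundles $\calO_X(m)$ is needed, and the
primitive part is split off by restriction to a single hyperplane section. Second, the
criterion for surfaces follows from one exact sequence on a resolution and a count of Euler
numbers. Wahl's inequality becomes a consequence instead of an ingredient. Limit mixed
Hodge structures are used only for the statements which mention them.

Some things are unchanged. The general facts in Section 1 and the Lefschetz theorem are
also used in \cite{S}, and the sequence (\ref{normal}) occurs there in the language of
forms. The count in Section 3 is Steenbrink's, and is included to make the proof complete.
Trading forms for vector fields is a familiar device in deformation theory, see
\cite{W,FL}, and Sernesi \cite{Se} relates $\calR$ to logarithmic vector fields on $P$ by
means of the Euler sequence. Computing local invariants on a projective smoothing goes back
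to Laufer \cite{La} and Durfee \cite{Du}.

\section{Differentials on a resolution}
In this section $X$ may be any normal projective variety of dimension $n\geq2$ with finite
singular set $\Sigma$. Let $j:U\to X$ be the inclusion of the smooth locus. Let
$\pi:Y\to X$ be a resolution which is an isomorphism over $U$, such that
$E=\pi^{-1}(\Sigma)$ is a normal crossing divisor with smooth components $E_i$. Put
$\calW=j_*\Omega^{n-1}_U$ and define $\calD$ by the exact sequence
\begin{equation}\label{res}
0\to\calD\to\Omega^{n-1}_Y\to\bigoplus_i\Omega^{n-1}_{E_i}\to0 .
\end{equation}
Thus $\calD=\Omega^{n-1}_Y(\log E)(-E)$ and
$\pi_*\calD\subset\pi_*\Omega_Y^{n-1}\subset\calW$. The lengths
$$q'(X,x)=\ell(\calW/\pi_*\calD)_x,\qquad b^{n-1,1}(X,x)=\ell(R^1\pi_*\calD)_x$$
depend only on the analytic germ $(X,x)$. The singularity is \emph{admissible} if both are
zero. We use two standard facts, for which see also \cite[Sect.~7.3]{PS}.
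\begin{itemize}
\item[(A)] $R^i\pi_*\calD=0$ for $i\geq2$ \cite{Ste85}. For surfaces this holds because the
fibres of $\pi$ have dimension at most one.
\item[(B)] $H^i(Y,\calD)\simeq\Gr_F^{n-1}H^{n-1+i}(X,\C)$ for all $i$ \cite{DB}. If
$X\subset P$, the pull-back of forms $\Omega_P^{n-1}\to\pi_*\calD$ induces
$\Gr_F^{n-1}$ of the restriction map $H^\bullet(P)\to H^\bullet(X)$.
\end{itemize}
By (A), all singular points are admissible if and only if $R\pi_*\calD\simeq\calW$. This is
the hypothesis written $\tilde\Omega^{n-1}_X\simeq\omega^{n-1}_X$ in \cite{S}. In general
(A) and the Leray spectral sequence give
\begin{equation}\label{leray}
\chi(\calW)-\chi(\calD)=\sum_{x\in\Sigma}\left(q'+b^{n-1,1}\right).
\end{equation}

\section{Vector fields on hypersurfaces}
Let $X=V(F)$ be as in the introduction. It is normal, with dualizing sheaf $\calO_X(k)$.
For $i>0$ and $m\geq k$ the group $H^i(\calO_X(m))$ is zero, except that
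$H^n(\calO_X(k))\simeq\C$.

Put $\calV=\Theta_P|_X(k)$, where $\Theta$ denotes the tangent sheaf. Applying vector
fields to $F$ gives the exact sequence
\begin{equation}\label{normal}
0\to\calW\to\calV\stackrel{dF}{\longrightarrow}\calO_X(e)\to T\to0 .
\end{equation}
Indeed, over $U$ the kernel of $dF$ is $\Theta_U\otimes\Omega^n_U$, which is
$\Omega_U^{n-1}$ by contraction, and sections of $\calV$ extend across $\Sigma$ by
normality. The Euler sequence
$$0\to\calO_X(k)\to\calO_X(k+1)^{\oplus(n+2)}\to\calV\to0$$
shows that $H^0(\calV)=\calS_{k+1}^{\oplus(n+2)}/\calS_k$ and that
$H^i(\calV)\simeq H^{i+1}(\calO_X(k))$ for $i>0$.

\begin{lemma}\label{split}
For $i>0$ the composition $H^i(\Omega^{n-1}_P)\to H^i(\calW)\to H^i(\calV)$ is bijective.
\end{lemma}
{\em Proof } The two outer spaces vanish for $i\neq n-1$ and are lines for $i=n-1$. Take a
smooth hyperplane section $Z\subset U$, and let $z$ be a local equation of the hyperplane.
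Restriction of forms $\calW\to\Omega_Z^{n-1}$ extends to $\calV$ by the rule
$$v\otimes(dz\wedge\alpha)\mapsto v(z)\,\alpha|_Z ,$$
which is projection to the normal bundle of the hyperplane followed by adjunction. So the
map $H^{n-1}(\Omega_P^{n-1})\to H^{n-1}(\Omega_Z^{n-1})$ factors through our composition.
That map is non-zero because $\deg Z\neq0$. QED

\vspace{4mm}\noindent
Let $H^i_0(\calW)$ be the cokernel of $H^i(\Omega_P^{n-1})\to H^i(\calW)$, and consider
$$h:\calS_{k+1}^{\oplus(n+2)}\to\calS_e,\qquad (A_0,\ldots,A_{n+1})\mapsto\sum A_i\,\partial_iF .$$
Its cokernel is $\calR_e$, so $\dim\calR_e=c_d+\dim\ker h$.

\begin{proposition}\label{coh}
We have $H^0(\calW)\simeq\ker h$ and $H^i_0(\calW)=0$ for $i\geq3$, and there is an exact
sequence
$$0\to H^1_0(\calW)\to\calR_e\to T\to H^2_0(\calW)\to0 .$$
\end{proposition}
{\em Proof } On global sections $dF$ is the map
$\calS_{k+1}^{\oplus(n+2)}/\calS_k\to\calS_e/F\calS_k$ induced by $h$. By Euler's identity
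$h$ maps $\calS_k$ isomorphically onto $F\calS_k$, so the induced map has the same kernel
and cokernel as $h$. This gives $H^0(\calW)$.

Let $\calI\subset\calO_X(e)$ be the image of $dF$. By Lemma \ref{split}, for $i>0$ the map
$H^i(\calW)\to H^i(\calV)$ is onto with kernel isomorphic to $H^i_0(\calW)$. Hence
$$H^1_0(\calW)\simeq H^0(\calI)/dF(H^0(\calV)),\qquad
H^{i}_0(\calW)\simeq H^{i-1}(\calI)\quad(i\geq2).$$
As $\calO_X(e)$ and $T$ have no higher cohomology, $H^i(\calI)=0$ for $i\geq2$, and
$$0\to H^0(\calI)\to\calS_e/F\calS_k\to T\to H^1(\calI)\to0$$
is exact. Divide its first two terms by $dF(H^0(\calV))$. QED

\vspace{4mm}\noindent{\bf Remark }
The groups $H^i_0(\calW)$ are the groups $H^i(\Omega^n(\log X))$ of \cite{S}. For
$\Omega^n(\log X)$ is the kernel of the surjection $\Theta_P(k)\to\calI$, and $\Theta_P(k)$
has the same sections as $\calV$ and no higher cohomology.

\section{Smoothing and the numerical criterion}
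Fix $G\in\calS_d$ with no zero on $\Sigma$ and put $X_t=V(F+tG)$, which is smooth for small
$t\neq0$. The number $\chi(\calV)-\chi(\calO_X(e))$ depends only on $n$ and $d$. So
(\ref{normal}), applied to $X$ and to $X_t$, gives
\begin{equation}\label{chi}
\chi(\calW)=\chi(\Omega^{n-1}_{X_t})+\sum_{x\in\Sigma}\tau .
\end{equation}

To use this locally, we realize a given function germ with an isolated critical point on a
hypersurface with no other singularity. By finite determinacy we may replace the germ by a
Taylor polynomial of large degree $m$ plus a general form of degree $d=m+1$. The
corresponding linear system on $P$ has the origin as its only base point, so Bertini's
theorem applies. With $G=-X_0^d$, the $X_t$ are the closures of the level sets.

\subsection*{Vanishing cohomology}
Let $M_x$ be the Milnor fibre at $x$; its reduced cohomology is concentrated in degree $n$.
By \cite[Sect.~3]{Ste77} there is an exact sequence of mixed Hodge structures
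\begin{equation}\label{long}
\cdots\to H^m(X)\to H^m_{\lim}\to\bigoplus_{x\in\Sigma}\tilde H^m(M_x)\to H^{m+1}(X)\to\cdots
\end{equation}
where $H^m_{\lim}$ is the space $H^m(X_t)$ and $\dim\Gr_F^pH^m_{\lim}=h^{p,m-p}(X_t)$. One
puts $s_{n-1}(X,x)=\dim\Gr_F^{n-1}H^n(M_x)$.

\begin{theorem}\label{local}
An isolated hypersurface singularity of dimension $n\geq2$ satisfies
$q'+b^{n-1,1}=\tau-s_{n-1}$. In particular it is admissible if and only if $\tau=s_{n-1}$.
\end{theorem}
{\em Proof } Realize it as the only singular point of $X$. By (B), the alternating sum of
the dimensions of $\Gr_F^{n-1}$ in (\ref{long}) gives
$\chi(\calD)=\chi(\Omega^{n-1}_{X_t})+s_{n-1}$. Subtract this from (\ref{chi}) and use
(\ref{leray}). QED

\section{Surface singularities}
This section does not use (B), (\ref{long}) or Theorem \ref{local}. Let $(X,x)$ be a
smoothable normal Gorenstein surface singularity with geometric genus $p_g$. Let $r$ be the
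number of curves $E_i$, $g$ the sum of their genera, and $b$ the first Betti number of their
dual graph. Let $(\mu_0,\mu_+,\mu_-)$ be the indices of the intersection form of a Milnor
fibre, with sum $\mu$. This fibre has Euler number $1+\mu$ \cite{GS}, and the classical
formulas $\mu_0=2g+b$ and $\mu_0+\mu_+=2p_g$ \cite{Du,Ste83} give
$$\mu_0+\mu_-=\mu-2p_g+2g+b .$$
If $(X,x)$ is not a hypersurface singularity, $\tau$ denotes the dimension of the
smoothing component, as in \cite{W}.

\begin{theorem}\label{surface}
We have
$$g\ \leq\ q'+b^{1,1}\ =\ \tau-(\mu_0+\mu_-)+g .$$
Hence $\tau\geq\mu_0+\mu_-$, and $(X,x)$ is admissible if and only if $\tau=\mu_0+\mu_-$ and
$g=0$.
\end{theorem}
{\em Proof } Apply $\pi_*$ to (\ref{res}). This gives the exact sequence
$$\pi_*\Omega^1_Y/\pi_*\calD\to\bigoplus_iH^0(\Omega^1_{E_i})\to R^1\pi_*\calD .$$
Its middle term has dimension $g$, and its outer terms have lengths at most $q'$ and
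$b^{1,1}$. This proves the inequality.

Let $x$ be the only singular point of a projective hypersurface $X$. A smooth projective
surface satisfies $\chi(\Omega^1)=2\chi(\calO)-\chi_{\mathrm{top}}$. We have
$\chi(\calO_Y)=\chi(\calO_{X_t})-p_g$. Topologically, $Y$ arises from $X_t$ by replacing
the Milnor fibre with a neighbourhood of $E$, whose Euler number is $1-2g-b+r$. Therefore
$$\chi(\Omega^1_Y)=\chi(\Omega^1_{X_t})+\mu-2p_g+2g+b-r .$$
By (\ref{res}) we get
$$\chi(\calD)=\chi(\Omega^1_Y)-g+r=\chi(\Omega^1_{X_t})+\mu_0+\mu_--g .$$
Subtracting this from (\ref{chi}) and using (\ref{leray}) proves the equality for
hypersurface singularities.

For the other singularities we only need a projective model satisfying (\ref{chi}). By
\cite[Appendix]{Lo} the smoothing is induced by a flat projective family $\calX\to\Delta$
whose special fibre $X$ is smooth outside $x$. By \cite{GL} the inclusion
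$\Theta_{\calX/\Delta}|_X\subset\Theta_X$ has colength $\tau$. Tensor it with the invertible
sheaf $\omega_X$. The larger sheaf becomes $\calW$. The smaller one becomes the special fibre
of $\Theta_{\calX/\Delta}\otimes\omega_{\calX/\Delta}$, which is flat over $\Delta$ with
general fibre $\Omega^1_{X_t}$. This gives (\ref{chi}). QED

\vspace{4mm}\noindent{\bf Example }
The equality in the theorem reads $q'+b^{1,1}=2p_g-g-b-(\mu-\tau)$. The right hand side is
zero for rational double points, where $\mu=\tau$ and $p_g=g=b=0$, and for the cusps
$T_{pqr}$, where $\mu-\tau=p_g=b=1$ and $g=0$. It cannot be negative, so it is also zero
whenever $\mu-\tau=2p_g$. By \cite[Example 4.6]{W} this covers the generic $\mu$-constant
deformations of $z^2+x^{2a+1}+y^{2a+2}$.

\section{The Jacobian ring}
We return to $X=V(F)\subset P$. Dividing (\ref{long}) by the cohomology of $P$, which
accounts for all of $H^{n+1}(X_t)$, and taking $\Gr_F^{n-1}$, we get the
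\emph{specialization sequence}
\begin{multline}\label{special}
0\to\Gr_F^{n-1}H^n_0(X)\to\Gr_F^{n-1}H^n_{\lim,0}\\
\to\bigoplus_{x\in\Sigma}\Gr_F^{n-1}H^n(M_x)\to\Gr_F^{n-1}H^{n+1}_0(X)\to0 .
\end{multline}

\begin{theorem}\label{global}
Suppose that all singular points of $X$ are admissible. Then
\begin{enumerate}
\item $H^i_0(\calW)\simeq\Gr_F^{n-1}H^{n-1+i}_0(X)$ for all $i$, and these groups vanish
for $i\neq1,2$; moreover $\dim\calR_e=c_d$ and we have the exact sequence (\ref{main});
\item in degree $e$ the Jacobian ideal of $F$ is the limit of those of $F+tG$, and
(\ref{main}) is isomorphic to (\ref{special}), by the identity on the outer terms.
\end{enumerate}
Conversely, if $\dim\calR_e=c_d$ and an exact sequence (\ref{main}) exists, then all singular
points of $X$ are admissible.
\end{theorem}
{\em Proof } 1. Since $R\pi_*\calD\simeq\calW$, the isomorphisms are those of (B). The
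Lefschetz hyperplane theorem, valid for every hypersurface, gives $H_0^{n-1}(X)=0$. As
$H^0(\Omega^{n-1}_P)=0$, it follows that $H^0(\calW)=0$. By Proposition \ref{coh} the map
$h$ is injective, so $\dim\calR_e=c_d$. The same proposition gives (\ref{main}) and the
vanishing for $i\geq3$.

2. As $h$ is injective, the image of the corresponding map for $F+tG$ is continuous in $t$
at $t=0$. Part 1, applied to $X_t$, shows that the second term of (\ref{special}) has
dimension $c_d$. So (\ref{main}) and (\ref{special}) are exact sequences of vector spaces
with the same outer terms and with second terms of equal dimension. A choice of splittings
gives the isomorphism.

For the converse, comparing dimensions in (\ref{main}) and (\ref{special}) yields
$\sum\tau=\sum s_{n-1}$. By Theorem \ref{local} this forces $q'=b^{n-1,1}=0$ at each point.
QED

\vspace{4mm}\noindent
For surfaces the sequence is shorter. In the case of rational double points this is noted
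in \cite{HK}.

\begin{corollary}
Let $X\subset\PP^3$ have only admissible singularities. Then $\calR_{2d-4}\to T$ is onto.
Its kernel is isomorphic to the orthogonal complement in $H^{1,1}(Y)$ of the hyperplane
class and the classes of the $E_i$.
\end{corollary}
{\em Proof } The $E_i$ are rational by Theorem \ref{surface}. So (\ref{res}) gives
$H^0(\Omega^1_Y)=H^0(\calD)=0$, and $H^2(\Omega_Y^1)=0$ by duality. The map
$H^1(\Omega^1_Y)\to\bigoplus H^1(\Omega^1_{E_i})$ is onto because the matrix
$(E_i\cdot E_j)$ is negative definite. Hence $H^2(\calD)=0$, and $H^1(\calD)$ is the
orthogonal complement of the $E_i$. Now apply (B) and (\ref{main}). QED

\vspace{4mm}\noindent{\bf Remark }
The isomorphism in part 2 of Theorem \ref{global} is how we read the identification of the
two sequences in \cite{S}. It cannot in general be obtained as the limit of Griffiths'
isomorphisms. The quartic $F=X_0X_1X_2X_3+X_1^4+X_2^4+X_3^4$ has a single cusp, and
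$G=X_0^4$ gives the Dwork pencil at its point of maximally unipotent monodromy. If
$\omega_t$ is the standard residue form on $X_t$, then $t\partial_t\omega_t$ has a non-zero
limit in $\Gr^1_FH^2_{\lim}$. So the class $-\partial_t\omega_t$, which corresponds to $G$,
has a pole.

\vspace{4mm}\noindent{\bf Remark }
Part 1 of Theorem \ref{global} has the same proof in a weighted projective space with
weights $w_i$, provided that the partials of $F$ have finitely many common zeros, all with
trivial isotropy. Regard $P$, $X$ and $Y$ as orbifolds and put $k=d-\sum w_i$, $e=k+d$. The
middle term of the Euler sequence is now $\bigoplus\calO_X(k+w_i)$, so
$c_d=\dim\calS_e-\sum\dim\calS_{k+w_i}$. Cut out $Z$ by a general form whose degree is
divisible by all the weights. The stated facts on $H^i(\calO_X(m))$ and
$H^i(\Omega_P^{n-1})$ and the Lefschetz theorem remain true \cite{Do}, and so does (B)
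\cite{Ste77,DB}.

\end{document}
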